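\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Ndb}{{\mathbb N}}
\newcommand{\Cdb}{{\mathbb C}}

\begin{document}
\title{A short proof of the ball-Jensen equality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a $C^*$-algebra with a tracial state $\tau$, and let $\Delta$ be the associated Fuglede-Kadison determinant. Blecher and Labuschagne proved, by means of Brown's measure and balayage, that $\Delta(1+x)=1$ whenever $x$ has spectral radius at most $1$ and $\tau(x^m)=0$ for all $m\geq 1$. From this they obtained a partial Jensen inequality for noncommutative characters. We prove their theorem in full, in a few lines, from four elementary properties of the determinant. The proof takes place inside $M$ and uses no Brown measure and no potential theory. It also gives the Jensen equality for elements with spectrum in the closed right half-plane.
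\end{abstract}

\maketitle

\section{Introduction}

In this note $M$ is a unital $C^*$-algebra and $\tau$ is a tracial state on $M$, not necessarily faithful. (If $M$ has no identity, adjoin one and extend $\tau$.) Subalgebras contain the identity of $M$. The spectrum $\sigma(x)$ and the spectral radius $r(x)$ are computed in $M$.

We begin with the classical picture. Suppose that $\varphi$ is a character of a function algebra $A\subset C(K)$, represented by a probability measure $\mu$ on $K$. Jensen's inequality is the assertion that $|\varphi(f)|\leq\exp\int_K\ln|f|\,d\mu$ for $f\in A$. It holds for some representing measure, but in general not for all of them (see e.g.\ \cite{Gam}). In the noncommutative theory begun by Arveson \cite{Arv}, the measure becomes a trace, the geometric mean becomes the Fuglede-Kadison determinant $\Delta$ of \cite{FK}, and the character becomes a homomorphism $\Phi$ from a subalgebra $A$ of $M$ onto a $C^*$-algebra $D\subset A$, which fixes $D$ pointwise. Blecher and Labuschagne \cite[Theorem 2.1]{BL} showed that part of Jensen's inequality holds for every trace preserving $\Phi$ of this kind, and with equality: $\Delta(1+x)=1$ if $\Phi(x)=0$ and $r(x)\leq1$. They call this the {\em ball-Jensen equality}.

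Their proof first treats a von Neumann algebra with a faithful normal trace. The Brown measure \cite{Brown} of $x$ is swept onto the unit circle, and the swept measure is identified by its moments. The balayage theorem and the regularity of boundary points \cite{SaffTotik} then show that the potential at $-1$ has not changed. Two further steps, using a central support projection and the bidual, lead to the general case.

The difficulty lies in the case $r(x)=1$, where $1+x$ may be singular and $\Delta$ need not be continuous. For $r(x)<1$ the logarithmic series suffices, as Deninger showed in \cite[Proposition 1]{Den}. For certain operators in crossed products he also treats the boundary case, by Brown measure or by subharmonicity \cite[Proposition 5]{Den}. A related computation for `semi-lopsided' elements of group rings, again in the framework of Brown measure, appears in an appendix to Hayes' paper \cite{Hayes}.

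Our first step is Deninger's computation, which gives $\Delta(s+x)=s$ for $s>1$. What we add is the passage to $s=1$. The quotient $(1+x)(s+x)^{-1}$ has spectral radius at most $1$, and hence determinant at most $1$. Thus $\Delta(1+x)\leq s$ for all $s>1$, while upper semicontinuity gives $\Delta(1+x)\geq 1$. This replaces both Brown's measure and the balayage, and no reduction to von Neumann algebras is needed. The details are in Section \ref{jensen}.

We now fix the definition of the determinant. For $a\in M$ put
\begin{equation}\label{def}
\Delta(a)=\inf_{\epsilon>0}\,\exp\big(\tfrac12\,\tau(\ln(a^*a+\epsilon))\big).
\end{equation}
The infimum is also the limit as $\epsilon\to0^+$. By monotone convergence it equals $\exp\int\ln t\,d\nu(t)$, where $\nu$ is the probability measure representing the state $f\mapsto\tau(f(|a|))$ of $C(\sigma(|a|))$. So $\Delta(a)=\exp\tau(\ln|a|)$ for invertible $a$, and $\Delta(a)=\lim_{\epsilon\to0^+}\exp\tau(\ln(|a|+\epsilon))$ in general. Thus $\Delta$ is the determinant $\Delta_\tau$ of \cite{BL}. (Computing it in a summand of $M^{**}$, as is done there, gives the same number, since (\ref{def}) is invariant under trace preserving unital $*$-homomorphisms.)

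We need four standard properties of $\Delta$, which go back to Fuglede and Kadison \cite{FK}. A reader who knows them may go directly to Section \ref{jensen}. Since they are usually stated for von Neumann algebras, we include a proof valid in $M$. The differentiation in (ii) is the method of \cite{FK}, and the argument for (iv) may be found in the proof of \cite[Corollary 2]{Den}.

\begin{lemma}\label{det}
Let $a,b\in M$.
\begin{itemize}
\item[{\rm (i)}] $\Delta$ is upper semicontinuous for the norm.
\item[{\rm (ii)}] $\Delta(e^a)=|e^{\tau(a)}|$.
\item[{\rm (iii)}] $\Delta(ab)=\Delta(a)\Delta(b)$.
\item[{\rm (iv)}] $\Delta(a)\leq r(a)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) \ By (\ref{def}), $\Delta$ is an infimum of continuous functions.

(ii) \ Let $g\in M$ be invertible, and put $k_t=e^{ta}g$ and $h_t=k_t^*k_t$ for $0\leq t\leq1$. For a polynomial $f$ the trace property gives
$$\tau(f(h_1))-\tau(f(h_0))=\int_0^1\tau(f'(h_t)\,h_t')\,dt .$$
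The spectra of the $h_t$ lie in one compact interval in $(0,\infty)$, on which $\ln$ is a $C^1$-limit of polynomials. So the formula holds for $f=\ln$. The integrand is then $\tau(h_t^{-1}h_t')=\tau(k_t^{-1}(a^*+a)k_t)=2\,{\rm Re}\,\tau(a)$. Hence
\begin{equation}\label{exp}
\Delta(e^ag)=|e^{\tau(a)}|\,\Delta(g),
\end{equation}
and (ii) is the case $g=1$.

(iii) \ If $a$ and $b$ are invertible, then $\Delta(ab)=\Delta(|a|b)=\Delta(a)\Delta(b)$, by (\ref{def}) and by (\ref{exp}) applied to $|a|=e^{\ln|a|}$.

In general, $\Delta(c)$ is an increasing function of $c^*c$, since $\ln$ is operator monotone. Also $\Delta(c)=\Delta(c^*)$ by polynomial approximation, since $\tau((c^*c)^n)=\tau((cc^*)^n)$ for all $n$. Taking $c=ab$, we see that $\Delta(ab)$ depends only on $a^*a$ and $bb^*$, and increases with each of them. So for the invertible elements $a_\epsilon=(a^*a+\epsilon)^{1/2}$ and $b_\epsilon=(bb^*+\epsilon)^{1/2}$ we have
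$$\Delta(ab)=\Delta(|a|\,|b^*|)\leq\Delta(a_\epsilon b_\epsilon)=\Delta(a_\epsilon)\Delta(b_\epsilon).$$
As $\epsilon\to0^+$ the right side tends to $\Delta(a)\Delta(b)$. Since $a_\epsilon b_\epsilon\to|a|\,|b^*|$ in norm, (i) shows that the inequality becomes an equality in the limit.

(iv) \ By (iii) and (\ref{def}), $\Delta(a)=\Delta(a^n)^{1/n}\leq\|a^n\|^{1/n}\to r(a)$.
\end{proof}

\section{The Jensen inequality}\label{jensen}

A map $\Phi$ from a subalgebra $A$ of $M$ into $M$ is called {\em $\tau$-preserving} if $\tau(\Phi(a))=\tau(a)$ for all $a\in A$. The following is \cite[Theorem 2.1]{BL}. The last assertion of (2) is stated there with the norm in place of the spectral radius, which is a stronger hypothesis.

\begin{theorem}[Blecher and Labuschagne]\label{main}
Let $\tau$ be a tracial state on a $C^*$-algebra $M$.
\begin{itemize}
\item[{\rm (1)}] Suppose that $x\in M$, that $r(x)\leq1$, and that $\tau(x^m)=0$ for every $m\in\Ndb$. Then $\Delta(1+x)=1$. Equivalently, $\Delta(a)=1$ whenever $r(1-a)\leq1$ and $\tau(a^m)=1$ for every $m\in\Ndb$.
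\item[{\rm (2)}] Let $A$ be a subalgebra of $M$, let $D\subset A$ be a $C^*$-subalgebra, and let $\Phi:A\to D$ be a $\tau$-preserving unital homomorphism fixing $D$ pointwise. Then $\Delta(1+x)=1$ for all $x\in{\rm Ker}\,\Phi$ with $r(x)\leq1$. Moreover $\Delta(\Phi(x))=\Delta(x)$ for all $x\in A$ such that $\Phi(x)$ is invertible in $D$ and $r(\Phi(x)^{-1}x-1)\leq1$.
\end{itemize}
Suppose in {\rm (2)} that $\tau$ is faithful. Then $D=A\cap A^*$, the map $\Phi$ is unique, and $\Phi$ agrees on $A$ with any $\tau$-preserving conditional expectation of $M$ onto $D$. In particular, if $M$ is a von Neumann algebra, $\tau$ is also normal, and $D$ is weak* closed, then the canonical $\tau$-preserving normal faithful conditional expectation onto $D$ extends $\Phi$.
\end{theorem}

\begin{proof}
(1) \ Let $s>1$. Since $r(x/s)<1$, the series
$$y=\ln s-\sum_{m=1}^\infty\frac{(-x/s)^m}{m}$$
converges in norm, and $e^y=s+x$. By hypothesis $\tau(y)=\ln s$, so $\Delta(s+x)=s$ by Lemma \ref{det} (ii). Letting $s\to1^+$, we obtain $\Delta(1+x)\geq1$ from Lemma \ref{det} (i).

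Next let $w=(1+x)(s+x)^{-1}$. If $\lambda\in\sigma(x)$ then ${\rm Re}\,(1+\lambda)\geq0$, and so $|1+\lambda|\leq|s+\lambda|$. Hence $r(w)\leq1$ by the spectral mapping theorem. By Lemma \ref{det} (iii) and (iv),
$$\Delta(1+x)=\Delta(w)\,\Delta(s+x)\leq s .$$
Since $s>1$ was arbitrary, $\Delta(1+x)=1$.

The two forms of (1) correspond under $a=1+x$. Indeed by the binomial theorem, $\tau(x^m)=0$ for all $m\in\Ndb$ if and only if $\tau(a^m)=1$ for all $m\in\Ndb$.

(2) \ If $\Phi(x)=0$ then $\tau(x^m)=\tau(\Phi(x)^m)=0$ for all $m\in\Ndb$, so (1) gives the first assertion. For the second, $u=\Phi(x)^{-1}x-1$ lies in ${\rm Ker}\,\Phi$ and has $r(u)\leq1$. Thus $\Delta(x)=\Delta(\Phi(x))\,\Delta(1+u)=\Delta(\Phi(x))$.

Finally let $\tau$ be faithful. Here the arguments are the usual ones (cf.\ \cite{Arv,BL}). Clearly $D\subset A\cap A^*$. If $a\in A\cap A^*$ and $b=a-\Phi(a)$, then $b,b^*\in A$ and $\tau(b^*b)=\tau(\Phi(b^*)\Phi(b))=0$. So $a=\Phi(a)\in D$. Now let $\Psi:A\to D$ be any $\tau$-preserving left $D$-module map. This covers both a second homomorphism as in (2) and the restriction of a $\tau$-preserving conditional expectation. For $a\in A$ and $d=\Phi(a)-\Psi(a)\in D$ we have
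$$\tau(d^*d)=\tau(\Phi(d^*a))-\tau(\Psi(d^*a))=0 .$$
Hence $\Psi=\Phi$.
\end{proof}

{\bf Remarks.} 1) \ Normality of $\tau$ in the last sentence of the theorem is implicit in \cite{BL}. It is needed only for the normal expectation to exist: if $D=\Cdb1$, that expectation is $\tau$ itself.

\medskip

2) \ The passage to $s=1$ used only that $\sigma(1+x)$ lies in the closed right half-plane. For any $b\in M$ with spectrum in that half-plane, and any $\epsilon>0$, we have $r(b(b+\epsilon)^{-1})\leq1$, and so $\Delta(b)\leq\Delta(b+\epsilon)$. By upper semicontinuity,
\begin{equation}\label{lim}
\Delta(b)=\lim_{\epsilon\to0^+}\Delta(b+\epsilon).
\end{equation}

\medskip

For bounded $\Phi$, and so for the $\tau$-preserving $D$-characters of \cite{BL} (which are contractive), the last remark allows us to replace the ball by a half-plane. It also removes the need for $\Phi(a)$ to be invertible.

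\begin{corollary}
Let $\Phi:A\to D$ be as in Theorem {\rm \ref{main} (2)}, and bounded. If the spectrum of $a\in A$ lies in the closed right half-plane, for example if $a+a^*\geq0$, then $\Delta(\Phi(a))=\Delta(a)$.
\end{corollary}

\begin{proof}
Fix $\epsilon>0$. The set $\sigma(a+\epsilon)$ is a compact subset of the open right half-plane, so it lies in the disk $|z-R|<R$ for some $R>0$. Put $u=1-(a+\epsilon)/R$ and $v=\Phi(u)$. Since $v^m=\Phi(u^m)$, we have $r(v)\leq r(u)<1$ and $\tau(v^m)=\tau(u^m)$ for all $m$. Now $a+\epsilon=R(1-u)$ and $\Phi(a)+\epsilon=R(1-v)$. So $\sigma(\Phi(a)+\epsilon)$ lies in the same disk, and by the logarithmic series and Lemma \ref{det} (ii),
$$\Delta(a+\epsilon)=R\,\exp\Big(-{\rm Re}\sum_{m=1}^\infty\frac{\tau(u^m)}{m}\Big)=\Delta(\Phi(a)+\epsilon).$$
As $\epsilon$ was arbitrary, $\sigma(\Phi(a))$ lies in the closed right half-plane. Applying (\ref{lim}) to $a$ and to $\Phi(a)$ completes the proof.
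\end{proof}

\end{document}
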